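\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An exact Chebyshev criterion and limit cycles]
{An exact Chebyshev criterion, and quadratically many limit cycles for
planar systems with homogeneous nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34C07. Secondary 34C37, 41A50}
\keywords{Chebyshev systems; homogeneous nonlinearities; Abel equations;
polycycles; limit cycles}

\begin{abstract}
Huang, Liang and Zhang gave a sufficient condition for a family of integrals
to be a Chebyshev system. They used it to find $n/2+1$ limit cycles in planar
systems with homogeneous nonlinearities of even degree $n$. We strengthen both
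results. We give a weaker condition which is necessary and sufficient for the
Chebyshev property to hold for all positive weights, and for sign-regular
kernels we find the exact maximum number of zeros without any monotonicity or
disjointness hypothesis. We then construct systems with homogeneous
nonlinearities of degree $n$ having $(n/96)^2-O(n)$ limit cycles around the
origin, for every type of singular point in their table that admits limit
cycles. A quadratic lower bound for trigonometric Abel equations follows.
\end{abstract}

\maketitle

\section{Introduction and statements of main results}

An ordered set of $N$ smooth functions on an interval is a \emph{T-system} if
no non-trivial linear combination has $N$ zeros. It is an \emph{ET-system} if
this remains true when zeros are counted with multiplicity. It is a
\emph{CT-system} (resp.\ an \emph{ECT-system}) if each of its initial segments
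is a T-system (resp.\ an ET-system).

Melnikov functions are linear combinations of integrals that can seldom be
computed, so one would like to read the Chebyshev property from the
integrands. Grau, Ma\~nosas and Villadelprat \cite{GMV} did this in 2011 for a
class of Abelian integrals. Gasull, Li and Torregrosa \cite{GLT} treated the
integrals $\int g^j(1-yg)^{-\alpha}dt$ in 2012, and Gasull, Geyer and Ma\~nosas
\cite{GGM} gave a criterion in terms of two auxiliary Chebyshev systems in
2020. Huang, Liang and Zhang \cite{HLZ} allowed several intervals of
integration; see \cite{LH} for a recent use of their criterion. All these
criteria are sufficient conditions.

\medskip
Let $U,E_0,\dots,E_r$ be open intervals. The $E_i$ may overlap, and $E$ denotes
the disjoint union of one copy of each. Let $f_1,\dots,f_N$ be analytic on $E$
and let $G(t,y)$ be analytic on $E\times U$. As in \cite{HLZ}, we assume that
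the integrals $\int_E f_j\,\partial_y^lG\,dt$ converge absolutely, and
uniformly on compact subsets of $U$. Only the orders $l<N$ are needed, except
when we count more than $N$ zeros.

A \emph{weight} is a positive analytic function $w$ of bounded variation on
$E$. By Abel's test, the functions $wf_j$ satisfy the same assumption. Put
\[
I_f^w(y)=\int_E f(t)G(t,y)w(t)\,dt,\qquad
\mathcal F^w=\{I^w_{f_1},\dots,I^w_{f_N}\}.
\]
We speak of the \emph{block case} when the list $f_1,\dots,f_N$ is
\[
f_{0,0},\dots,f_{0,m_0},\ \dots,\ f_{r,0},\dots,f_{r,m_r},
\]
where $f_{i,0},\dots,f_{i,m_i}$ are linearly independent and vanish outside
$E_i$. The block case with $w=1$ is the setting of \cite{HLZ}. For $k\le N$ let
\[
\Omega_k(t_1,\dots,t_k;y)=\det\big(f_j(t_s)\big)_{j,s=1}^k\cdot
\det\big(\partial_y^{\,l-1}G(t_s,y)\big)_{l,s=1}^k .
\]

\begin{theorem}\label{thm1}
The family $\mathcal F^w$ is an ECT-system on $U$ for every weight $w$ if and
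only if
\begin{itemize}
\item[{\rm(C)}] for each $k\le N$ and $y\in U$, the function
$\Omega_k(\cdot\,;y)$ is not identically zero and does not change sign on
$E^k$.
\end{itemize}
\end{theorem}

In the block case, hypothesis (H) of \cite{HLZ} is a sign condition for every
multi-index $(k_0,\dots,k_s)$ with $k_i\le m_i$. Condition (C) keeps only the
$N$ multi-indices $(m_0,\dots,m_{s-1},k_s)$, and it is strictly weaker
(Remark~\ref{rem1}). The sufficiency is proved as in \cite{HLZ}. The new point
is the converse: no criterion that is insensitive to positive weights can
apply to more families.

Next we count zeros when the family need not be Chebyshev. Suppose that
$G(t,y)=\Gamma(g(t),y)$, where $g$ is analytic, is non-constant on each $E_i$,
and takes values in an interval $V$. The function $\Gamma$ and its
$y$-derivatives are continuous on $V\times U$. Consider the hypothesis
\begin{itemize}
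\item[(H$_k$)] for each $y\in U$, the set
$\{\Gamma,\partial_y\Gamma,\dots,\partial_y^{k-1}\Gamma\}$ is a CT-system on
$V$ in the first variable.
\end{itemize}
For $f\not\equiv0$, let $S(f)\le\infty$ be the supremum of the integers $s$ for
which there are $t_0,\dots,t_s\in E$ with
\[
g(t_0)<\dots<g(t_s),\qquad f(t_{j-1})f(t_j)<0\quad(1\le j\le s).
\]

\begin{theorem}\label{thm2}
Assume {\rm(H$_k$)}. Let $f\not\equiv0$ be a linear combination of
$f_1,\dots,f_N$, and let $y_1,\dots,y_k\in U$, with repetitions allowed. There
is a weight $w$ such that $I_f^w$ vanishes at $y_1,\dots,y_k$, with the
corresponding multiplicities, if and only if $S(f)\ge k$.

In particular, if {\rm(H$_k$)} holds for all $k$, then the supremum over $w$ of
the number of zeros of $I^w_f$ equals $S(f)$.
\end{theorem}

The upper bound here is the classical variation diminishing property
\cite{Ka}, read through the map $g$. Together with its converse it gives a
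complete description of the block case.

\begin{theorem}\label{thm3}
Consider the block case and the conditions
\begin{itemize}
\item[{\rm(C.1)}] the intervals $g(E_i)$ have pairwise disjoint interiors;
\item[{\rm(C.2)}] for all $i$ and $j\le m_i$, every non-trivial combination $f$
of $f_{i,0},\dots,f_{i,j}$ has $S(f)\le j$.
\end{itemize}
The following statements hold.
\begin{itemize}
\item[{\rm(i)}] Under {\rm(H$_N$)}, the family $\mathcal F^w$ is an ECT-system
for every $w$ if and only if {\rm(C.1)} and {\rm(C.2)} hold.
\item[{\rm(ii)}] Let $G=(1-yg(t))^{-\alpha}$ with $1-yg>0$ on $E\times U$. Then
$\mathcal F^w$ is an ECT-system for every $w$ if and only if {\rm(C.1)} and
{\rm(C.2)} hold and $\alpha$ is not an integer in $[2-N,0]$.
\item[{\rm(iii)}] Assume {\rm(H$_k$)} for all $k$, and let $s_i$ be the supremum
of $S$ over the non-trivial combinations of $f_{i,0},\dots,f_{i,m_i}$. The
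supremum, over $w$ and over the non-trivial combinations of $\mathcal F^w$, of
the number of zeros is $r+\sum_i s_i$ if {\rm(C.1)} holds, and is infinite
otherwise.
\end{itemize}
\end{theorem}

The second criterion of \cite{HLZ}, with hypotheses (H.1) and (H.2), is
contained in (i) with $g(t)=t$. Their third criterion is contained in (ii) with
$g$ monotonic. The Chebyshev family of \cite{GLT} is the case $r=0$,
$f_{0,j}=g^j$ of (ii), with $g$ arbitrary.

\medskip
The main application in \cite{HLZ} concerns the systems
\begin{equation}\label{sys}
\dot z=Lz+X_n(z),\qquad z\in\R^2,
\end{equation}
where $L$ is a matrix and $X_n$ is a homogeneous polynomial vector field of
degree $n$. Let $\mathcal H(n)$ be the supremum of the number of limit cycles
surrounding the origin, for a given type of singular point there. For odd $n$,
Gasull, Yu and Zhang \cite{GYZ} proved that $\mathcal H(n)\ge[n/2]+1$ for
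nodes, saddles and strong foci, and that $\mathcal H(n)\ge[n/2]$ for weak foci
and nilpotent points. For even $n$, the only ones among these types that admit
such cycles are the foci. For them \cite{HLZ} gives $n/2$ (weak) and $n/2+1$
(strong). To our knowledge no superlinear bound was known. Although
\eqref{sys} has only $2n+6$ coefficients, the growth is at least quadratic.

\begin{theorem}\label{thm4}
Let $m\ge1$ and $n\ge96m+31$. In each of the following cases there is an $X_n$
for which \eqref{sys} has at least $m^2$ limit cycles surrounding the origin:
\begin{itemize}
\item[{\rm(i)}] $L=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$,
and the origin is a weak focus;
\item[{\rm(ii)}]
$L=\left(\begin{smallmatrix}\lambda&-1\\1&\lambda\end{smallmatrix}\right)$ with
$\lambda\neq0$ small enough;
\item[{\rm(iii)}] $n$ is odd and $L$ is any matrix that is not a multiple of
the identity.
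\end{itemize}
Thus $\mathcal H(n)\ge[(n-31)/96]^2$ for $n\ge127$ in each of the seven cases
above for which \cite{GYZ,HLZ} give limit cycles.
\end{theorem}

The Smale--Pugh problem asks for the maximum number of limit cycles of
\begin{equation}\label{abel}
\frac{dx}{d\theta}=A(\theta)x^3+B(\theta)x^2,
\end{equation}
where $A$ and $B$ are trigonometric polynomials of degree at most $d$. The best
lower bound that we know is $4d-1$, due to Huang, Torregrosa and Villadelprat
\cite{HTV}; see also \cite{LH}.

\begin{theorem}\label{thm5}
If $m\ge1$ and $d\ge96m+30$, some equation \eqref{abel} has at least $m^2$
limit cycles.
\end{theorem}

Theorems \ref{thm4} and \ref{thm5} cannot come from a Chebyshev family of
Melnikov functions, whose number of zeros is bounded by its dimension. We use
instead a family of dimension $5m+1$ that contains a function with $m^2$ sign
changes. For $\nu>0$ and $\beta\in\R$, we call
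\[
P_{\nu,\beta}(x)=(x^\nu+\beta)^{1/\nu}\qquad(x>0,\ x^\nu+\beta>0)
\]
a \emph{letter}. A composition of $\ell$ letters is a \emph{word} of length
$\ell$. It is \emph{admissible} on a set if, starting from that set, each
letter is applied inside its domain.

\begin{proposition}\label{prop6}
For each $m\ge1$ there are points $0<x_0<\dots<x_{m^2}$ and a word
$\mathcal W$ of length $8m+2$, admissible on $[x_0,x_{m^2}]$, such that the
numbers $\mathcal W(x_i)-x_i$ are non-zero and alternate in sign.
\end{proposition}

Two recent papers on general polynomial systems are close to this part of the
work. Liu, Qin and Sun \cite{LQS} use compositions of maps $a+cx^\nu$, which
model the return maps of polycycles \cite{Mo}. With a computer-assisted
recursion they obtain about $\ell^{1.1105}$ fixed points from $\ell$ maps, and
they realize these along a polycycle. We follow their scheme of building a word
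first and realizing it afterwards. Lundberg \cite{Lu} obtains order $n^4$ limit
cycles from the oscillating argument of a high power of a complex root,
repeated over a geometric sequence of scales. That idea suggested the proof of
Proposition~\ref{prop6}. The vector fields in these two papers are not of the
form \eqref{sys}, and we use none of their results.

\medskip
Section 2 collects the tools. Theorems \ref{thm1}--\ref{thm3} are proved in
Section 3 and Proposition~\ref{prop6} in Section 4. Section 5 realizes words by
systems \eqref{sys} and proves Theorems \ref{thm4} and \ref{thm5}.

\section{Preliminaries}

\subsection{Chebyshev systems}
We use the following standard facts \cite{KS}. A set $\{u_1,\dots,u_N\}$ is a
CT-system if and only if $\det(u_j(t_s))_{j,s=1}^k\ne0$ for all $k\le N$ and all
distinct $t_1,\dots,t_k$. It is an ECT-system if and only if none of the
Wronskians $W[u_1,\dots,u_k]$, $k\le N$, has a zero.

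Given $y_1,\dots,y_k\in U$, put $\lambda_i\Phi=\Phi^{(e_i)}(y_i)$, where $e_i$
is the number of indices $i'<i$ with $y_{i'}=y_i$. Then $\Phi$ vanishes at
$y_1,\dots,y_k$ with multiplicities if and only if all the $\lambda_i\Phi$
vanish.

\begin{lemma}\label{lem7}
Assume {\rm(H$_k$)} and let $h\le k$. Then
\[
\Delta_h(\tau_1,\dots,\tau_h)=\det\big(\lambda_i\Gamma(\tau_s,\cdot)\big)_{i,s=1}^h
\]
is non-zero and of constant sign for $\tau_1<\dots<\tau_h$ in $V$.
\end{lemma}

\begin{proof}
By (H$_k$), the Wronskians of the initial segments of
$\{\Gamma(\tau_1,\cdot),\dots,\Gamma(\tau_h,\cdot)\}$ have no zeros. So this set
is an ECT-system, and $\Delta_h\ne0$. The set of increasing $h$-tuples is
connected.
\end{proof}

\subsection{Integration, determinants and weights}
Andr\'eief's identity \cite{Ka}, which is the main tool of \cite{GMV,HLZ},
gives
\begin{equation}\label{and}
W[I^w_{f_1},\dots,I^w_{f_k}](y)=\frac1{k!}\int_{E^k}
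\Omega_k(t_1,\dots,t_k;y)\prod_{s=1}^kw(t_s)\,dt_1\cdots dt_k .
\end{equation}

The weights form a convex cone. For $t\in E$ and $\delta>0$, let
$w_{t,\delta}(s)=\delta+(\pi\delta)^{-1/2}e^{-(s-t)^2/\delta}$ on the component
of $E$ containing $t$, and $w_{t,\delta}=\delta$ on the other components. This
is a weight, and
\begin{equation}\label{conc}
\lim_{\delta\to0}\int_E\varphi\,w_{t,\delta}=\varphi(t)
\end{equation}
for every continuous, absolutely integrable function $\varphi$.

\subsection{The Dulac map}
We need only the leading term of the passage near a saddle.

\begin{lemma}[{\cite{Mo}, \cite[Chapter 5]{Ro}}]\label{lem8}
Let an analytic family of planar vector fields, with parameter $q$ near $0$,
have a hyperbolic saddle with eigenvalues $-\kappa\mu<0<\mu$, where $\kappa$
does not depend on $q$. Take transversals to a stable and to an unstable
separatrix. Parametrize each by the distance to its separatrix, on the side of
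the sector between them. Then the transition map is
$s\mapsto s^\kappa(C(q)+o(1))$ as $s\to0^+$, uniformly for small $q$, with $C$
continuous and positive.
\end{lemma}

\section{Proof of the Chebyshev criteria}

\begin{proof}[Proof of Theorem \ref{thm1}]
If (C) holds, then by \eqref{and} no Wronskian of an initial segment of
$\mathcal F^w$ has a zero. So $\mathcal F^w$ is an ECT-system.

Conversely, fix $k$ and $y$, and let $\mathcal D(w)$ be the left side of
\eqref{and}. By assumption $\mathcal D(w)\ne0$ for every weight, so
$\Omega_k(\cdot\,;y)\not\equiv0$. Along a segment joining two weights,
$\mathcal D$ is a polynomial in the parameter of the segment. Hence
$\mathcal D$ has the same sign for all weights.

Given $t_1,\dots,t_k\in E$, take $w=\sum_sw_{t_s,\delta}$. By \eqref{conc}, the
entries of the Wronskian matrix tend to
$\sum_s\partial_y^{\,l-1}G(t_s,y)f_j(t_s)$ as $\delta\to0$. Thus
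$\mathcal D(w)\to\Omega_k(t_1,\dots,t_k;y)$. It follows that
$\Omega_k(\cdot\,;y)$ does not take both signs.
\end{proof}

\begin{remark}\label{rem1}
Consider the block case. The function $\Omega_k$ is symmetric in
$t_1,\dots,t_k$. It vanishes unless each $E_i$ contains as many of these points
as block $i$ has functions among $f_1,\dots,f_k$. For such points, after
sorting, it is the product that appears in hypothesis (H) of \cite{HLZ}. So (H)
implies (C).

The converse fails. Take $E_0=E_1=(0,1)$ and $U=(-\frac12,\frac12)$. On $E_0$
let $G=1+ty$, $f_{0,0}=1$, $f_{0,1}=t$. On $E_1$ let $G=y^2$, $f_{1,0}=1$. The
three products in (C) are $1+t_1y$, $(t_2-t_1)^2$ and $2(t_2-t_1)^2$, so (C)
holds. But (H) also involves $W[1+ty,y^2]=2y+ty^2$, which vanishes for all $t$
at $y=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose first that $S(f)\ge k$, and let $t_0,\dots,t_k$ be as in the definition
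of $S$. Consider the $k+1$ vectors
\[
\xi_s=f(t_s)\big(\lambda_i\Gamma(g(t_s),\cdot)\big)_{i=1}^k\in\R^k .
\]
Let $D_s$ be the determinant of the $k$ vectors other than $\xi_s$. By
Lemma~\ref{lem7} and the alternation of $f$, the numbers $(-1)^sD_s$ are
non-zero and have one sign. By \eqref{conc}, the same is true for small
$\delta$ if we replace each $\xi_s$ by
$\xi_s^\delta=(\lambda_iI_f^{w_{t_s,\delta}})_{i=1}^k$. Cramer's rule then gives
$c_s>0$ with $\sum_sc_s\xi_s^\delta=0$. The weight $w=\sum_sc_sw_{t_s,\delta}$
has the required property.

Now suppose that $s=S(f)<k$. The critical points of $g$ are isolated, so they
can be avoided in the definition of $S$. The sets
\[
V_\pm=g\big(\{t:\ \pm f(t)>0,\ g'(t)\ne0\}\big)
\]
are open. They are disjoint, since otherwise they would share an interval and
$S(f)$ would be infinite. The longest increasing sequence alternating between
$V_+$ and $V_-$ has $s+1$ terms. Hence there are $\sigma_1<\dots<\sigma_s$ in
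$V$ such that $f(t)\prod_j(g(t)-\sigma_j)$ does not change sign on $E$.

Put $\chi(\tau)=\Delta_{s+1}(\tau,\sigma_1,\dots,\sigma_s)$. By
Lemma~\ref{lem7}, $\chi$ has the sign of $\pm\prod_j(\tau-\sigma_j)$. Therefore
$\int_Ef(t)\chi(g(t))w(t)\,dt\ne0$ for every weight $w$. Expanding the
determinant shows that this integral is a linear combination of
$\lambda_1I_f^w,\dots,\lambda_{s+1}I_f^w$. So these numbers cannot all vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We compute the supremum $S^*$ of $S(f)$ over all non-trivial combinations of
$f_1,\dots,f_N$.

If (C.1) fails, two images $g(E_i)$ and $g(E_{i'})$ share an interval. By
analyticity there are non-critical points $t\in E_i$ and $t'\in E_{i'}$ with
$g(t)=g(t')$ and $f_{i,0}(t)f_{i',0}(t')\ne0$. One of the functions
$f_{i,0}\pm f_{i',0}$ has opposite signs at $t$ and $t'$, so $S^*=\infty$.

If (C.1) holds, the points of an alternating sequence that lie in $E_i$ are
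consecutive, and there are at most $s_i+1$ of them. Conversely, alternating
sequences for the separate blocks can be moved off the critical points of $g$
and then concatenated, after changing the signs of some blocks. Hence
$S^*=\sum_i(s_i+1)-1$. With Theorem~\ref{thm2}, this proves (iii).

By linear independence and analyticity, there are $m_i+1$ points of $E_i$ with
distinct values of $g$ at which the determinant of $f_{i,0},\dots,f_{i,m_i}$ is
non-zero. Interpolating alternating signs there gives $s_i\ge m_i$. By
Theorem~\ref{thm2}, $\mathcal F^w$ is an ET-system for all $w$ if and only if
$S^*\le N-1$. This means that (C.1) holds and $s_i=m_i$ for every $i$. Applying
this to each initial segment proves (i).

For (ii), let $V$ be the convex hull of $g(E)$ and
$\Gamma=(1-y\tau)^{-\alpha}$. Then
\[
\partial_y^{\,l}\Gamma=\alpha(\alpha+1)\cdots(\alpha+l-1)\,\Gamma\cdot
\Big(\frac{\tau}{1-y\tau}\Big)^{l},
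\]
and $\tau/(1-y\tau)$ is strictly increasing in $\tau$. So (H$_N$) holds unless
$\alpha$ is an integer in $[2-N,0]$. For those values of $\alpha$, the $N$
integrals are polynomials of degree at most $N-2$, hence linearly dependent.
\end{proof}

\section{Proof of Proposition \ref{prop6}}

Let $k=6m$ and $\omega=e^{2\pi\sqrt{-1}/3}$. For $c>0$ and $x>0$ write
$\zeta=(x+c^3)^{1/3}$ and
\[
\Phi_c(x)=\frac{\zeta^2}{(\zeta-c)^{k}},\qquad
R_c(x)=\sum_{j=0}^2\frac{(\omega^j\zeta)^2}{(\omega^j\zeta-c)^{k}} .
\]
We shall see that $\Phi_c$ is produced by five letters, and that $R_c-\Phi_c$
changes sign $m$ times. The functions $R_c$ need many letters. However, they
all lie in one space of dimension $4m+1$, so those letters are paid for only
once.

\medskip
\emph{Step 1: the function $R_c$.} It is a rational function of $\zeta$ that is
invariant under $\zeta\mapsto\omega\zeta$. So it is a rational function of $x$,
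and its coefficients are real. Its only possible pole is $x=0$, of order at
most $k$, and it is $O(|x|^{2/3-2m})$ at infinity. Hence
\begin{equation}\label{Rc}
R_c\in\langle x^{-j}:\ 2m\le j\le6m\rangle\qquad\text{for every }c>0 .
\end{equation}

\emph{Step 2: the difference.} We have
$R_c(x)-\Phi_c(x)=2c^{2-k}\psi(x/c^3)$, where
\[
\psi(t)=\operatorname{Re}\frac{\omega^2\rho^2}{(\omega\rho-1)^k}
=\frac{\rho^2\cos(k\vartheta-4\pi/3)}{(\rho^2+\rho+1)^{k/2}},\qquad
\rho=(1+t)^{1/3},\quad\vartheta=\arg(\omega\rho-1).
\]
As $t$ increases from $0$ to $\infty$, the angle $\vartheta$ decreases from
$5\pi/6$ to $2\pi/3$. So $k\vartheta-4\pi/3$ covers an interval of length
$m\pi$ whose endpoints are not zeros of the cosine. Thus there are
$0<t_0<\dots<t_m$ at which $\psi$ is non-zero with alternating signs. Since
$k\ge6$, we also have
\begin{equation}\label{bound}
|\psi(t)|\le\rho^{2-k}\le\min\{1,t^{-1}\}.
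\end{equation}

\emph{Step 3: separating scales.} For $Q>1$ put $c_i=Q^{i/3}$,
$\gamma_i=\frac12c_i^{k-2}Q^{-i/2}$ and
\[
M(x)=\sum_{i=1}^m\gamma_i\big(R_{c_i}(x)-\Phi_{c_i}(x)\big)
=\sum_{i=1}^mQ^{-i/2}\psi(x/Q^i).
\]
By \eqref{bound}, for fixed $t>0$,
\[
\big|Q^{i/2}M(Q^it)-\psi(t)\big|
\le\sum_{j\ne i}Q^{(i-j)/2}\,|\psi(Q^{i-j}t)|\le m\,Q^{-1/2}\max\{1,t^{-1}\}.
\]
Fix $Q>t_m/t_0$ so large that $M(Q^it_s)$ has the sign of $\psi(t_s)$ for all
$i$ and $s$. Then $M$ changes sign at least $m$ times in each of the $m$
disjoint intervals $[Q^it_0,Q^it_m]$. So there are $x_0<\dots<x_{m^2}$ at which
$M$ is non-zero with alternating signs. By \eqref{Rc}, there are real numbers
$r_j$ such that
\begin{equation}\label{M}
M(x)=\sum_{j=2m}^{6m}r_jx^{-j}-\sum_{i=1}^m\gamma_i\Phi_{c_i}(x).
\end{equation}

\emph{Step 4: the word.} For small $\eta$ we have
$P_{\nu,\nu\eta}(x)=x+\eta x^{1-\nu}+O(\eta^2)$. The map
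\[
h_c=P_{1/3,-c}\circ P_{1,c^3},\qquad h_c(x)=(\zeta-c)^3,
\]
is a diffeomorphism of $(0,\infty)$. Its derivative is $(\zeta-c)^2/\zeta^2$
and its inverse is $P_{1,-c^3}\circ P_{1/3,c}$. With $\nu=(k+1)/3$ we get
\begin{equation}\label{conj}
h_c^{-1}\circ P_{\nu,\nu\eta}\circ h_c(x)
=x+\eta\,\frac{h_c(x)^{1-\nu}}{h_c'(x)}+O(\eta^2)
=x+\eta\,\Phi_c(x)+O(\eta^2).
\end{equation}

Compose the $m$ maps \eqref{conj} for $c=c_1,\dots,c_m$, with $\eta$ replaced by
$-\gamma_i\eta$ in the $i$-th one. Adjacent translations $P_{1,\cdot}$ merge, so
this uses $4m+1$ letters. Then compose with the $4m+1$ letters
$P_{j+1,(j+1)r_j\eta}$, $2m\le j\le6m$. The resulting word has length $8m+2$.
It is admissible on $[x_0,x_{m^2}]$ for $\eta=0$, and so for small $\eta$. By
\eqref{M} it equals $x+\eta M(x)+O(\eta^2)$. Any small $\eta>0$ gives the
required word. \qed

\section{Applications to planar differential systems}

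From now on the letters $f$ and $g$ denote trigonometric polynomials, and
$(r,\theta)$ are polar coordinates. Put
\[
L_1=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
L_0=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\Theta=\begin{cases}2\pi,&n\text{ even},\\ \pi,&n\text{ odd}.\end{cases}
\]

\subsection{Realization of words}

\begin{proposition}\label{prop10}
Let $\mathcal W=P_{\nu_\ell,\beta_\ell}\circ\dots\circ P_{\nu_1,\beta_1}$ be
admissible on a compact interval $K$, and let $n\ge12\ell+7$. Suppose that
$L=L_1$, or that $n$ is odd and $L=L_0$. For each small $\eps>0$ there is a
system \eqref{sys} whose transition map $\Pi_\eps$ from the ray $\theta=0$ to
the ray $\theta=\Theta$, in the coordinate $u=r^{1-n}$, is defined and analytic
on $\eps K$. Moreover
\[
\lim_{\eps\to0}\eps^{-1}\Pi_\eps(\eps x)=\mathcal W(x)\quad\text{uniformly on }K.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the system on the cylinder.} Let $f$ and $g$ be trigonometric
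polynomials of degree at most $n-1$ which are multiplied by $(-1)^{n-1}$ under
$\theta\mapsto\theta+\pi$. They are the restrictions to the unit circle of
homogeneous polynomials $\hat f,\hat g$ of degree $n-1$. Take
\[
X_n(z)=(1-n)^{-1}\hat f(z)\,z+\hat g(z)\,L_1z .
\]
In the coordinates $(\theta,u)$, after multiplying the vector field by $u$,
system \eqref{sys} becomes
\begin{equation}\label{cyl}
\dot\theta=bu+g,\qquad\dot u=u(au+f).
\end{equation}
Here $(a,b)=(0,1)$ for $L_1$, and
$(a,b)=((1-n)\sin\theta\cos\theta,\cos^2\theta)$ for $L_0$. The system is
$\Theta$-periodic.

\medskip
\emph{Step 2: a reversible polycycle.} Let $J=4\ell+1$ for even $n$ and
$J=4\ell+2$ for odd $n$. Then $3J\le n-1$ and $J\equiv n-1\pmod 2$. Put
$\phi=-\cos J\theta$, with zeros $\theta_i=(2i-1)\pi/(2J)$. We call the
intervals $\mathcal A_j=(\theta_{2j-1},\theta_{2j})$, where $\phi>0$, the
\emph{upper arcs}. The intervals where $\phi<0$ are the \emph{lower arcs}. The
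points $0$ and $\Theta$ are midpoints of lower arcs. If $b$ has zeros, then
$J\equiv2\pmod4$, and $\phi=1$ at those zeros.

Choose $p_1,\dots,p_J\in(0,1)$ with $p_i=p_{J+1-i}$ and
$p_{2j-1}=p_{2j}=1/(1+\nu_j)$ for $j\le\ell$. This is possible because
$J>4\ell$. Define
\[
\tilde p(\theta)=\sum_{i=1}^Jp_i
\Big(\frac{\sin J(\theta-\theta_i)}{J\sin(\theta-\theta_i)}\Big)^2,\qquad
p=b\,\tilde p+\delta\phi^2 .
\]
The Fej\'er kernels in this sum are non-negative and add up to $1$. So
$0<\tilde p<1$ and $\tilde p(\theta_i)=p_i$. The polynomial $p$ is even and
$\pi$-periodic, of degree at most $2J$. Fix $\delta>0$ so small that $p<b$
wherever $\phi\le0$. Note that $p>0$ everywhere.

Let $\mathcal Q$ be the space of $\pi$-periodic trigonometric polynomials of
degree at most $J$. For $q\in\mathcal Q$ put
\begin{equation}\label{fg}
g=(p-b)\phi,\qquad f=p\phi'-a\phi+q\phi .
\end{equation}
These have degree at most $3J$ and the parity required in Step 1. With
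$v=u-\phi$, system \eqref{cyl} gives
\begin{equation}\label{v}
\dot\theta=bv+p\phi,\qquad\dot v=v\big(au+(p-b)\phi'\big)+q\phi u .
\end{equation}

Each point $(\theta,u)=(\theta_i,0)$ is a hyperbolic saddle. Its eigenvalues are
$(p-b)\phi'$, along $u=0$, and $p\phi'$. They do not depend on $q$. Put
$\kappa_i=((b-p)/p)(\theta_i)>0$, so that
\[
\kappa_{2j-1}=\kappa_{2j}=\nu_j\qquad(j\le\ell).
\]
For $q=0$ both $u=0$ and $v=0$ are invariant. On the graph
$u=\max\{\phi,0\}$ we have $\dot\theta>0$ except at the saddles, so this graph
is a polycycle.

For $q=0$ the functions $b,g$ are even and $a,f$ are odd. So \eqref{cyl} is
reversible under $\theta\mapsto\Theta-\theta$. Consequently, for $q=0$ the
transition map from $\theta=0$ to $\theta=\Theta$ is the identity for small
$u>0$.

\medskip
\emph{Step 3: breaking the connections.} The connections on $u=0$ persist for
all $q$. Let $\mathcal A_1,\dots,\mathcal A_{J'}$ be the upper arcs in
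$(0,\Theta)$; there are more than $\ell$ of them. Let $\Sigma_j$ be the
vertical line over the midpoint $\theta_j^*$ of $\mathcal A_j$. For small $q$,
the unstable separatrix of $(\theta_{2j-1},0)$ and the stable separatrix of
$(\theta_{2j},0)$ are graphs over the two halves of $\mathcal A_j$. These
graphs depend analytically on $(\theta,q)$, up to and including the saddles.
Suppose that they meet $\Sigma_j$ at $v=v_j^+(q)$ and $v=v_j^-(q)$
respectively, and put $d_j=v_j^+-v_j^-$. Then $d_j(0)=0$. We claim that
$d=(d_1,\dots,d_{J'})$ is a submersion at $q=0$.

By \eqref{v}, the first variation $Y$ of either graph in the direction $q$
satisfies
\[
p\phi\,Y'=\big(a\phi+(p-b)\phi'\big)Y+q\phi^2 ,
\]
and $Y$ is bounded near its saddle. A positive solution $e_j$ of the
homogeneous equation on $\mathcal A_j$ behaves like
$|\theta-\theta_i|^{-\kappa_i}$ at each endpoint $\theta_i$. So $Y/e_j$ tends
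to $0$ at the saddle. Integrating $(Y/e_j)'=q\phi/(pe_j)$ over the two halves
of $\mathcal A_j$ gives
\begin{equation}\label{mel}
Dd_j(0)\,q=e_j(\theta_j^*)\int_{\mathcal A_j}\frac{\phi}{p\,e_j}\,q\,d\theta .
\end{equation}

The zeros of $\phi$ cut $\R/\pi\mathbb Z$ into $J$ arcs, and
$\mathcal A_1,\dots,\mathcal A_{J'}$ project to distinct ones. For even $n$
this holds because $\phi(\theta+\pi)=-\phi(\theta)$. Any choice of signs on
these $J$ arcs changes at an even number of points $\theta_i$. It is therefore
realized by $\pm\prod\sin(\theta-\theta_i)\in\mathcal Q$, the product being
taken over those points. By \eqref{mel}, the image of $Dd(0)$ meets every open
orthant of $\R^{J'}$. So $Dd(0)$ is onto, as claimed.

\medskip
\emph{Step 4: the transition map.} Consider the vertical lines over the
midpoints of the lower arcs in $[0,\Theta]$. Let $u_0,\dots,u_{J'}$ be the
heights at which an orbit crosses them. We apply Lemma~\ref{lem8} forwards at
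$(\theta_{2j-1},0)$ and backwards at $(\theta_{2j},0)$. The two maps to
$\Sigma_j$ are
\[
v=v_j^++u_{j-1}^{\kappa_{2j-1}}\big(C_j^+(q)+o(1)\big),\qquad
v=v_j^-+u_j^{\kappa_{2j}}\big(C_j^-(q)+o(1)\big).
\]
Thus $u_j$ is determined by
\begin{equation}\label{step}
u_j^{\kappa_{2j}}\big(C_j^-(q)+o(1)\big)
=d_j(q)+u_{j-1}^{\kappa_{2j-1}}\big(C_j^+(q)+o(1)\big),
\end{equation}
and it exists whenever the right side is small and positive.

Define $\sigma_0=1$ and
$\sigma_j=\sigma_{j-1}\big(C_j^+(0)/C_j^-(0)\big)^{1/\nu_j}$ for $j\le\ell$. By
Step 3 we can choose $q(\eps)\to0$ such that
\[
d_j=\beta_j\,C_j^-(0)\,(\eps\sigma_j)^{\nu_j}\quad(j\le\ell),\qquad
d_j=0\quad(j>\ell).
\]
Write $u_j=\eps\sigma_jx_j$ for $j\le\ell$, with $x_0\in K$. Then \eqref{step}
reads
\[
x_j^{\nu_j}(1+o(1))=\beta_j+x_{j-1}^{\nu_j}(1+o(1)).
\]
By admissibility and induction on $j$, the orbit passes the first $\ell$ upper
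arcs, and $x_\ell\to\mathcal W(x_0)$ uniformly on $K$.

On the remaining arcs $d_j=0$, so \eqref{step} gives
$u_{J'}=u_\ell^{\,\varrho}(C_*+o(1))$ as $(u_\ell,q)\to0$, with constants
$\varrho,C_*>0$. To find them, take $q=0$. Then
$u_\ell=\sigma_\ell u_0(1+o(1))$, and $u_{J'}=u_0$ by reversibility. Hence
$\varrho=1$ and $C_*\sigma_\ell=1$. For $q=q(\eps)$ we conclude that
$u_{J'}=\eps(\mathcal W(x_0)+o(1))$. The orbits are regular and cross the
sections transversally, so $\Pi_\eps$ is analytic.
\end{proof}

\begin{remark}\label{rem2}
If $L=L_1$ and $\eps$ is small, then $\dot\theta=u+g>0$ along these orbits. On
the closed lower arcs this holds because $g\ge0$ and $u>0$. Over each half of
an upper arc, the separatrix starts at the saddle and is $C^1$-close to $\phi$.
So it lies above $-g=(1-p)\phi$. The orbit lies above the separatrix, which it
cannot cross.
\end{remark}

\subsection{Systems with homogeneous nonlinearities}

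\begin{proof}[Proof of Theorem \ref{thm4}]
Apply Proposition~\ref{prop10} to the word of Proposition~\ref{prop6}. Here
$\ell=8m+2$, so $12\ell+7=96m+31$. For small $\eps$, the function
$\Pi_\eps(u)-u$ is non-zero with alternating signs at the $m^2+1$ points
$\eps x_i$. Being analytic, it has at least $m^2$ isolated zeros. If $n$ is
even, $\Pi_\eps$ is the return map. If $n$ is odd, the return map is the square
of the increasing map $\Pi_\eps$, and it has the same fixed points. In both
cases we obtain $m^2$ limit cycles surrounding the origin. The alternation of
signs persists under small changes of $L$, and such changes preserve the
symmetry $z\mapsto-z$ when $n$ is odd.

(i) Take $L=L_1$ and one of these cycles. By Remark~\ref{rem2}, on and above
the cycle the orbits solve $du/d\theta=fu/(u+g)$, whose right side is bounded
there. So the return map is analytic from the cycle up to $u=\infty$, which is
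the origin. It is not the identity, because the cycle is isolated. Hence the
origin is a weak focus.

(ii) This follows from (i) by persistence.

(iii) If $L$ is not a multiple of the identity and $s>0$, then $sL$ is similar
to
\[
\begin{pmatrix}0&-s^2\det L\\1&s\operatorname{tr}L\end{pmatrix},
\]
which tends to $L_0$ as $s\to0$. For small $s$, the system with this linear
part and with the nonlinearity constructed for $L_0$ has $m^2$ limit cycles. A
linear change of variables and a rescaling of time turn its linear part into
$L$.
\end{proof}

\subsection{Abel equations}

\begin{proof}[Proof of Theorem \ref{thm5}]
Take the system above with $L=L_1$ and $n=96m+31$. Then $J=32m+10$, and the
polynomials $f,g$ in \eqref{fg} are $\pi$-periodic of degree at most $3J$. By
Remark~\ref{rem2}, the equation $du/d\theta=fu/(u+g)$ has $m^2$ isolated
$\pi$-periodic solutions with $u+g>0$. The substitution $x=1/(u+g)$, due to
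Cherkas \cite{Ch}, transforms it into
\[
\frac{dx}{d\theta}=fg\,x^3-(f+g')\,x^2 .
\]
With $2\theta$ as the independent variable, this is an equation \eqref{abel}
whose coefficients have degree at most $3J=96m+30$.
\end{proof}

\begin{remark}
The constant $96$ has not been optimized. Theorem~\ref{thm4} exceeds
$[n/2]+1$ for all $n\ge4831$, but it does not improve the known bounds in low
degree. We do not know whether the exponent $2$ is optimal in
Theorems~\ref{thm4} and \ref{thm5}. By Proposition~\ref{prop10}, any larger
exponent in Proposition~\ref{prop6} would carry over to both.
\end{remark}

\end{document}
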